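\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath}
\usepackage[margin=1.1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\vp}{\varphi}
\newcommand{\ve}{\varepsilon}
\newcommand{\ii}{\sqrt{-1}}
\newcommand{\ddb}{\sqrt{-1}\partial\bar\partial}
\newcommand{\R}{\mathbb{R}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\arccot}{arccot}

\begin{document}

\title[Coercivity for the critical and supercritical dHYM equation]{Coercivity for the critical and supercritical deformed Hermitian-Yang-Mills equation}
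\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Consider a real $(1,1)$-class on a compact K\"ahler manifold which contains an almost calibrated form and has critical or supercritical phase. We prove that the deformed Hermitian-Yang-Mills equation is solvable if and only if the $\J$-functional is coercive on the whole space of almost calibrated forms. Beyond the hypercritical range this space is defined by a non-convex condition, and its potentials admit no lower bound on the Laplacian. We also show that, for such classes, solvability is equivalent to the numerical conditions of Collins-Jacob-Yau, without projectivity and without a test family.
\end{abstract}

\maketitle

\section{Introduction}

The deformed Hermitian-Yang-Mills (dHYM) equation \cite{LYZ,MMMS} is the mirror of the special Lagrangian equation. Let $(X,\omega)$ be a compact connected K\"ahler manifold of dimension $n\geq2$ and let $\alpha$ be a closed real $(1,1)$-form. Write $\alpha_\vp=\alpha+\ddb\vp$, $\Omega_\vp=\alpha_\vp+\ii\omega$ and $\Omega=\Omega_0$, and suppose that $\int_X\Omega^n\in e^{\ii\theta_0}\R_{>0}$. The variational approach of Collins-Yau \cite{CY} is based on the space of almost calibrated potentials
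\[
\HH=\big\{\vp\in C^\infty(X)~|~\re\big(e^{-\ii\theta_0}\Omega_\vp^n\big)>0\big\}
\]
and on the functional $\J$ determined by
\[
\J(0)=0,\qquad d\J(\vp)(\psi)=\int_X\psi\,\im\big(e^{-\ii\theta_0}\Omega_\vp^n\big).
\]
We assume that $\HH$ is non-empty and choose $\alpha$ in its class so that $0\in\HH$. Let $Q(\gamma)=\sum_j\arccot\lambda_j$, where the $\lambda_j$ are the eigenvalues of $\gamma$ with respect to $\omega$. By the maximum principle \cite{CXY}, $\theta_0$ has a unique lift to $(0,n\pi)$ for which
\[
\HH=\Big\{\vp\in C^\infty(X)~\Big|~|Q(\alpha_\vp)-\theta_0|<\frac\pi2\Big\}.
\]
The critical points of $\J$ on $\HH$ are the solutions of the dHYM equation
\begin{equation}\label{dHYM}
Q(\alpha_\vp)=\theta_0.
\end{equation}
The phase is called hypercritical if $\theta_0<\frac\pi2$, supercritical if $\theta_0<\pi$, and critical if $\theta_0=\pi$.

Following the work of Jacob-Yau \cite{JY}, equation \eqref{dHYM} was solved under a subsolution condition by Collins-Jacob-Yau \cite{CJY} in supercritical phase and by Fu-Yau-Zhang \cite{FYZ} in critical phase. It was conjectured in \cite{CJY} that supercritical solvability is decided by one inequality for each proper subvariety. Chen \cite{Chen} and Chu-Lee-Takahashi \cite{CLT} proved criteria in which such inequalities are imposed along a test family of classes, and \cite{CLT} settles the conjecture for projective manifolds. For general K\"ahler manifolds it is false, by an example of Zhang \cite{Zhang}. A criterion in terms of mixed intersection numbers, which includes the critical phase, is due to Fu-Li-Zhang-Zhang \cite{FLZZ}.

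Since $\J$ plays the role of a Kempf-Ness functional, solvability should also be equivalent to its growth on $\HH$. Chu-Lee \cite{CL} proved this for $\theta_0<\frac\pi2$ and $n\geq4$, following a theorem of Collins-Sz\'ekelyhidi \cite{CS} on the $J$-equation. Recently Chen-Ghosh-Wang \cite{CGW} and Chen-Liu-Nie \cite{CLN} obtained such equivalences in all dimensions for a large class of polynomial equations, including the supercritical dHYM equation. They work on spaces of potentials for which $\alpha_\vp$ lies in a \emph{convex} set of matrices with trace bounded below. For $\theta_0<\frac\pi2$ this space can be taken to be $\HH$. For $\theta_0>\frac\pi2$ it cannot: the set $\{|Q-\theta_0|<\frac\pi2\}$ is not convex, its elements may have arbitrarily negative trace, and it reaches into the region $Q>\pi$, where the usual concavity is lost. The purpose of this paper is to prove the equivalence on $\HH$ itself for all $\theta_0\leq\pi$.

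For a closed $(n-k,n-k)$-form $\beta$, put
\[
E_k(\vp;\beta)=\int_X(-\vp)(\ddb\vp)^k\wedge\beta.
\]
We measure the size of a potential by
\[
\N(\vp)=\sum_{k=1}^{n-1}\big|E_k(\vp;\omega^{n-k})\big|,\qquad
\I(\vp)=\int_X(-\vp)\big(\im\Omega_\vp^n-\im\Omega^n\big),
\]
and by the distance $d_1(0,\vp)$, the infimum of $\int_0^1\int_X|\dot\vp_t|\re(e^{-\ii\theta_0}\Omega_{\vp_t}^n)\,dt$ over smooth paths in $\HH$ from $0$ to $\vp$. The first summand of $\N$ is the Dirichlet energy.

\begin{defn}
Let $\mathcal G\geq0$ be a function on $\HH$. We call $\J$ \emph{$\mathcal G$-coercive} if there are $\delta,C>0$ with $\J\geq\delta\mathcal G-C$ on $\HH$. We call $\J$ \emph{uniformly proper} if there are $\delta,C>0$ with $\J(\vp)\geq\delta d_1(0,\vp)-C$ for all $\vp\in\HH$ with $\sup_X\vp=0$. We call $\J$ \emph{weakly proper} if, for each $c\in(0,\theta_0)$, the last inequality holds for those $\vp$ which also satisfy $Q(\alpha_\vp)>c$, with $\delta,C$ depending on $c$.
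\end{defn}

In hypercritical phase $\I\geq0$ on $\HH$, and $|\I|$-coercivity and weak properness are the notions used in \cite{CL}. Properness in the sense of \cite{CL} lies between uniform and weak properness.

\begin{thm}\label{main}
Let $(X,\omega)$ be a compact connected K\"ahler manifold of dimension $n\geq2$. Suppose that $0\in\HH$ and $\theta_0\in(0,\pi]$. Then the following are equivalent:
\begin{enumerate}
\item The dHYM equation \eqref{dHYM} has a smooth solution.
\item $\J$ is $\N$-coercive on $\HH$.
\item $\int_V\im\big(e^{-\ii\theta_0}\Omega^d\big)<0$ for every irreducible subvariety $V\subset X$ of dimension $d$, $0<d<n$.
\end{enumerate}
If $\theta_0<\pi$, they are also equivalent to:
\begin{enumerate}\setcounter{enumi}{3}
\item $\J$ is $|\I|$-coercive on $\HH$.
\end{enumerate}
If $\theta_0\leq\frac\pi2$, they are also equivalent to each of:
\begin{enumerate}\setcounter{enumi}{4}
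\item $\J$ is uniformly proper.
\item $\J$ is weakly proper.
\end{enumerate}
\end{thm}

The new range is $\frac\pi2\leq\theta_0\leq\pi$; for $\theta_0<\frac\pi2$ the theorem is essentially contained in \cite{CL,CGW,CLN}. The equivalence of (1) and (3) says that the Collins-Jacob-Yau conjecture holds on every compact K\"ahler manifold, provided the lifted phase is defined by an almost calibrated form. In \cite{CLN} this is obtained when the class meets one of the convex spaces mentioned above. The coercivity statements come from the following estimate.

\begin{thm}\label{estimate}
Let $\theta_0\in(0,\pi]$ and let $u$ solve \eqref{dHYM}.
\begin{enumerate}
\item[(i)] $\J(\vp)\geq\J(u)$ for every $\vp\in C^\infty(X)$ with $Q(\alpha_\vp)<\theta_0+\pi$.
\item[(ii)] Let $1\leq k\leq n-1$, or let $k=n$ and $\theta_0<\pi$. For any closed real $(1,1)$-forms $\beta_1,\dots,\beta_{n-k}$ there is a constant $C$ such that for all $\vp\in\HH$,
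\[
\big|E_k(\vp-u;\beta_1\wedge\dots\wedge\beta_{n-k})\big|\leq C\big(\J(\vp)-\J(u)\big).
\]
\end{enumerate}
\end{thm}

\begin{rem}
The bound $\theta_0\leq\frac\pi2$ in (5) and (6) is optimal, see Remark \ref{example}. Replacing $\alpha$ by $-\alpha$ gives (1)$\Leftrightarrow$(2) for $\theta_0\geq(n-1)\pi$ as well, hence in every phase on surfaces. We prove nothing for $\pi<\theta_0<(n-1)\pi$.
\end{rem}

The proof uses no geodesics and has three ingredients. First, G\aa rding's theory of hyperbolic polynomials \cite{Garding,HL} shows that the non-convex set $\{Q\leq\theta+\pi\}$ is star-shaped about every point of $\{Q\leq\theta\}$. This lets us attach to each potential its own concave parabolic equation, whose solution pushes the potential into the convex region and increases $\J$ by an arbitrarily small amount at most. The equation is a penalized obstacle problem, in the spirit of Berman's approximation of envelopes \cite{Berman}. Second, $\J$ depends pluriharmonically on the complex form $\alpha+\ii\omega$, so Harnack's inequality turns minimality into coercivity. Third, for the converse we test $\J$ on functions with a logarithmic pole along a subvariety and apply a numerical criterion, as in Lejmi-Sz\'ekelyhidi \cite{LS} and Chen-Liu-Nie \cite{CLN}. Here two new difficulties appear: the class is not known to contain a form with $Q<\pi$, and the test functions need not belong to $\HH$. The same parabolic equation deals with both.

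Section \ref{sec:prelim} contains the linear algebra and Section \ref{sec:flow} the parabolic equation. In Section \ref{sec:tech} we compute energy asymptotics and find a destabilizing subvariety when there is no solution. The two directions of Theorem \ref{main} are proved in Sections \ref{sec:forward} and \ref{sec:converse}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Basic operators and properties}
We identify real $(1,1)$-forms with Hermitian matrices in $\omega$-unitary frames, so that $\omega=I$. Let $A$ have eigenvalues $\lambda_j$. For $J\subset\{1,\dots,n\}$ put
\[
Q_J=\sum_{j\in J}\arccot\lambda_j,\qquad r_J=\prod_{j\in J}\sqrt{1+\lambda_j^2},
\]
and omit $J$ when it is the whole set. Since $x\geq\sin x$, we have $r_JQ_J\geq1$ for $J\neq\emptyset$. The function $Q$ is non-increasing in $A$, and $-n\leq\frac{d}{dy}Q(A+yI)<0$. By interlacing of eigenvalues, $Q$ does not increase under restriction to a subspace. Define
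\[
\Pi^q_\theta(\gamma)=-\im\big(e^{-\ii\theta}(\gamma+\ii\omega)^q\big),\qquad
p_\theta(\gamma)=\frac{\Pi^n_\theta(\gamma)}{\omega^n}=r\sin(\theta-Q).
\]

\begin{lma}\label{basic}
Let $\gamma$ be a real $(1,1)$-form and $0<\theta\leq\pi$.
\begin{enumerate}
\item[(i)] If $Q(\gamma)\leq\theta$, then $\Pi^q_\theta(\gamma)\geq0$ in the strong sense for $0\leq q\leq n$. The positivity is strict if $0<q<n$, or if $q=n$ and $Q(\gamma)<\theta$.
\item[(ii)] There is $c(n,\theta)>0$ such that, if $Q(\gamma)\leq\theta$, then on every subspace of dimension $d\geq1$ we have $\Pi^q_\theta(\gamma)\wedge\omega^{d-q}\geq c\,\omega^d$ for $0<q<d$. If $\theta<\pi$, we also have $\im(\gamma+\ii\omega)^d\geq c\,\omega^d$ there.
\item[(iii)] Let $\xi$ be a complex $(1,1)$-form of operator norm $|\xi|\leq\frac12$, and write $\gamma+\ii\omega+\xi=\gamma'+\ii\omega'$ with $\gamma',\omega'$ real. Then $\omega'>0$, and the phase of $\gamma'$ with respect to $\omega'$ differs from $Q(\gamma)$ by at most $2n|\xi|$.
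\end{enumerate}
\end{lma}

\begin{proof}
In a frame diagonalizing $\gamma$,
\[
\Pi^q_\theta(\gamma)=q!\sum_{|J|=q}r_J\sin(\theta-Q_J)\bigwedge_{j\in J}\ii\,dz^j\wedge d\bar z^j,
\]
which gives (i). For (ii), use this formula on the subspace. If $J$ indexes the $q$ smallest of the $d$ angles, then $Q_J\leq\frac{n-1}{n}\theta$, so $r_J\sin(\theta-Q_J)\geq c\,r_JQ_J\geq c$. The second claim follows in the same way from $\sin x\geq cx$ on $[0,\theta]$. In (iii), the new phase is a continuous argument of $\det(\gamma+\ii I+\xi)$, and $|(\gamma+\ii I+s\xi)^{-1}|\leq2$ for $0\leq s\leq1$.
\end{proof}

\subsection{Twisted operator}
In this subsection $\theta\in(0,\pi)$ is fixed and $p=p_\theta$. For $f>-1$ set
\[
\Gamma_f=\Big\{A~\Big|~Q(A)<\theta+\frac\pi2,\ p(A)\geq f\Big\}.
\]
In particular $\Gamma_0=\{Q\leq\theta\}$.

\begin{lma}\label{roots}
For $|f|<1$ there are continuous real functions $\mu^f_1<\dots<\mu^f_n$ with
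\begin{equation}\label{factor}
p(A+yI)-f=\sin\theta\prod_{j=1}^n\big(y+\mu_j^f(A)\big).
\end{equation}
They have the following properties.
\begin{enumerate}
\item[(i)] Each $\mu_j^f$ is non-decreasing, and for $s\in[0,1]$,
\[
\mu_j^f(sA+(1-s)B)\geq s\mu_j^f(A)+(1-s)\mu_1^f(B).
\]
\item[(ii)] $\Gamma_f=\{\mu_1^f\geq0\}$.
\item[(iii)] If $Q(A)\leq\theta+\pi-\arcsin|f|$, then $\mu_2^f(A)\geq0$.
\end{enumerate}
\end{lma}

\begin{proof}
As $y$ increases, $Q(A+yI)$ decreases from $n\pi$ to $0$. For $0<j<n$ define $y_j$ by $Q(A+y_jI)=\theta+(j-\frac12)\pi$, and put $y_0=+\infty$, $y_n=-\infty$. Since $r\geq1>|f|$, the left side of \eqref{factor} has sign $(-1)^j$ at $y_j$. So it has exactly one root $-\mu_j^f$ in each interval $(y_j,y_{j-1})$. This gives \eqref{factor} and (ii). In (iii) we have $y_2<0$, and there is nothing to prove if $y_1\leq0$. If $y_2<0<y_1$, then $p(A)\leq-|f|\leq f$, so $-\mu_2^f\leq0$.

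We have just shown that the homogeneous polynomial
\[
P(A,z)=-\im\big(e^{-\ii\theta}\det(A+\ii zI)\big)-fz^n,\qquad z\in\R,
\]
is hyperbolic in the direction $(I,0)$. Its ordered eigenvalues $\mu_j$ are the $\mu^f_j(A)$ at $(A,1)$ and the ordinary eigenvalues of $A$ at $(A,0)$. They are positively homogeneous, and G\aa rding's monotonicity theorem \cite{Garding,HL} states that $\mu_j(x+x')\geq\mu_j(x)+\mu_1(x')$. This proves (i).
\end{proof}

We write $\mu_j=\mu_j^0$, so that $Q(A-\mu_j(A)I)=\theta+(j-1)\pi$. Let $S$ be the compact convex set of Hermitian matrices $a\geq0$ with $\tr a=1$, and let $\la a,A\ra=\tr(aA)$.

\begin{lma}\label{convex}
For $f>-1$ the set $\Gamma_f$ is closed, convex, stable under adding semipositive matrices, and contained in $\{A\geq(\cot\theta)I\}$. Moreover
\begin{equation}\label{growth}
p(A+yI)\geq p(A)+y^n\sin\theta\qquad\text{for }A\in\Gamma_f,\ y\geq0,
\end{equation}
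and $h_f(a)=\inf_{A\in\Gamma_f}\la a,A\ra$ is continuous on $(-1,\infty)\times S$.
\end{lma}

\begin{proof}
For $f\leq0$ the first three properties follow from Lemma \ref{roots}. For $f>0$ they follow because $p^{1/n}$ is non-decreasing on $\Gamma_0$, and concave there by G\aa rding's inequality \cite{Garding}. Let $\lambda$ be the least eigenvalue of $A\in\Gamma_f$. Sending the other eigenvalues to $+\infty$ in $\sin(\theta-Q)\geq f/r$ gives $\arccot\lambda\leq\theta$. By \eqref{factor}, the polynomial $p(A+yI)-\min(f,0)$ in $y$ has non-negative coefficients, which gives \eqref{growth}.

It follows from \eqref{growth} that $0\leq h_{f'}-h_f\leq((f'-f)/\sin\theta)^{1/n}$ for $f'>f$. For fixed $f$, the function $h_f$ depends only on the eigenvalues of $a$. On the simplex of diagonal matrices in $S$ it is finite, concave and upper semicontinuous, hence continuous \cite[Theorem 10.2]{Rock}.
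\end{proof}

Letting $\theta\to\pi$, we recover the well-known convexity of $\{Q\leq\pi\}$.

By an \emph{admissible family} we mean a family $\Gamma=(\Gamma_{f(x)}-sI)_{x\in X}$ of sets of forms, where $f>-1$ is continuous and $s\geq0$ is constant. From now on $S\to X$ denotes the bundle with fibre $S$. The support function $h=h_{f(x)}-s$ of $\Gamma$ is continuous on it. For a continuous real $(1,1)$-form $B$, let $K(\Gamma,B)$ be the fibrewise closed convex hull of $\Gamma\cup\{A\geq B\}$. Its elements are uniformly bounded below, and its support function is $g(a)=\min\{h(a),\la a,B\ra\}$. By separation, at each $x\in X$,
\begin{equation}\label{support}
A\in\Gamma\iff\la\cdot,A\ra\geq h\text{ on }S_x,\qquad
A\in K(\Gamma,B)\iff\la\cdot,A\ra\geq g\text{ on }S_x.
\end{equation}

\begin{lma}\label{hull}
\begin{enumerate}
\item[(i)] If $|f|<1$ and $\mu_2^f(B)\geq0$, then $\mu_2^f\geq0$ on $K(\Gamma_f,B)$.
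\item[(ii)] Let $C_1,\ve_0>0$. If $\mu_1(B)\geq-C_1$ and $\mu_2(B)\geq\ve_0$, then $\mu_1\geq-C_1$ and $\mu_2\geq c_1$ on $K(\Gamma_0,B)$, where $c_1>0$ depends only on $n,C_1,\ve_0$.
\end{enumerate}
\end{lma}

\begin{proof}
Part (i) and the bound for $\mu_1$ follow from Lemma \ref{roots}(i). Since $|\frac d{dy}Q(A+yI)|\leq n$, we have $\mu_2\geq\mu_1+\frac\pi n$. For $A\in\Gamma_0$, Lemma \ref{roots}(i), applied in both orders, gives
\[
\mu_2(sB+(1-s)A)\geq\max\Big\{s\ve_0,\ (1-s)\frac\pi n-sC_1\Big\}.
\]
The right side has a positive minimum on $[0,1]$.
\end{proof}

\subsection{Energy functionals}
For a closed complex $(1,1)$-form $\Xi$, the one-form $\dot v\mapsto\int_X\dot v\,(\Xi+\ddb v)^n$ on $C^\infty(X)$ is exact, with primitive
\begin{equation}\label{primitive}
\int_0^1\!\!\int_Xv\,(\Xi+s\ddb v)^n\,ds=-\sum_{k=0}^n\frac1{k+1}\binom nkE_k(v;\Xi^{n-k}).
\end{equation}
For $\Xi=\Omega$ we write this primitive as $e^{\ii\theta_0}(\CC(v)+\ii\J(v))$. This extends $\J$ to $C^\infty(X)$, and clearly $d_1(0,\vp)\geq|\CC(\vp)|$ for $\vp\in\HH$.

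\begin{lma}\label{energy}
Fix $C_0>0$ and write $\chi_v=C_0\omega+\ddb v$.
\begin{enumerate}
\item[(i)] If $v_t$, $0\leq t\leq T$, is a smooth monotone path with $\chi_{v_t}\geq0$, then
\[
\int_0^T\!\!\int_X|\dot v|\,\chi_v^n\,dt\leq C\|v_T-v_0\|_{L^\infty}.
\]
\item[(ii)] If $v\leq w$ and $\chi_v,\chi_w\geq\omega$, then
\begin{gather*}
|E_k(w;\beta)-E_k(v;\beta)|\leq C\int_X(w-v)\chi_v^n,\\
\Big|\int_Xv\big((\Xi+\ddb w)^n-(\Xi+\ddb v)^n\big)\Big|\leq C\|w-v\|_{L^\infty}.
\end{gather*}
\end{enumerate}
The constants depend only on $C_0,\beta,\Xi$ and $(X,\omega)$.
\end{lma}

\begin{proof}
By exactness, the path in (i) may be replaced by a segment, for which the claim is clear. For (ii), integration by parts gives
\[
E_k(w;\beta)-E_k(v;\beta)=\sum_{j=0}^k\int_X(v-w)(\ddb w)^j\wedge(\ddb v)^{k-j}\wedge\beta.
\]
It also turns the second expression into the integral of $w-v$ against a polynomial in $\Xi$, $\ddb v$ and $\ddb w$. Both are therefore bounded by $C\sum_j\int_X(w-v)\chi_w^j\wedge\chi_v^{n-j}$. One more integration by parts shows that these integrals are non-increasing in $j$.
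\end{proof}

We fix a smooth convex function $\varrho$ with $\varrho(y)=\max(y,0)$ for $|y|\geq1$. The regularized maximum $v+\varrho(w-v)$ is non-decreasing in $v$ and $w$, and its complex Hessian is at least $(1-\varrho')\ddb v+\varrho'\ddb w$.

\section{An auxiliary flow}\label{sec:flow}

In this section $\alpha$ is an arbitrary closed real $(1,1)$-form.

\subsection{Existence}
\begin{prop}\label{flow}
Let $T,\kappa>0$. Let $H(t,y,a)$ be smooth on $[0,T]\times\R\times S$, with $H_y\geq\kappa$, and suppose that $H-\kappa y$ and all its derivatives are bounded. For a form $A$ at $x\in X$ put
\[
F(t,y,A)=\min_{a\in S_x}\big(\la a,A\ra-H(t,y,a)\big).
\]
For any $v_0\in C^\infty(X)$ and $\eta>0$ there is $v\in C^\infty(X\times[0,T])$ with $v(0)=v_0$ and
\begin{gather}
0\leq\dot v-F(t,v,\alpha_v)\leq\eta,\label{approx}\\
(\partial_t-\LL+b)\dot v=-e.\label{linear}
\end{gather}
Here $\LL=\la\bar a,\ddb\,\cdot\,\ra$, and $\bar a,b,e$ are smooth with $\bar a>0$, $b\geq\kappa$ and $\inf H_t\leq e\leq\sup H_t$.
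\end{prop}

\begin{proof}
Let $da$ be normalized Lebesgue measure on $S_x$. For $0<\sigma<1$ put
\[
F_\sigma(t,y,A)=-\sigma\log\int_{S_x}e^{-(\la a,A\ra-H(t,y,a))/\sigma}\,da.
\]
Clearly $F_\sigma\geq F$. Restricting the integral to $(1-\sigma)a_0+\sigma S_x$, where $a_0$ attains the minimum, we obtain
\begin{equation}\label{soft}
0\leq F_\sigma-F\leq C\sigma(1+|A|)+n^2\sigma|\log\sigma|.
\end{equation}
Let $\mathbb E$ denote the average over $S_x$ with weight proportional to the integrand. If $l(s,a)$ is smooth and $G(s)=-\sigma\log\int e^{-l/\sigma}da$, then
\begin{equation}\label{var}
G'=\mathbb E\,l',\qquad G''=\mathbb E\,l''-\sigma^{-1}\mathbb E(l'-\mathbb E\,l')^2\leq\mathbb E\,l''.
\end{equation}
So $F_\sigma$ is smooth and concave in $A$, with derivative $\bar a=\mathbb E\,a>0$ of trace one. The problem $\dot v=F_\sigma(t,v,\alpha_v)$, $v(0)=v_0$, has a short-time solution. We estimate it with constants independent of small $\sigma$.

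Differentiating in $t$ gives \eqref{linear} with $b=\mathbb EH_y$ and $e=\mathbb EH_t$. Hence $|\dot v|+|v|\leq C$. By \eqref{soft}, the least eigenvalue of $\alpha_v$ is at least $-C-C\sigma|\alpha_v|$. For small $\sigma$ this gives
\begin{equation}\label{trace}
|\ddb v|\leq C(\Delta v+C),
\end{equation}
where $\Delta$ is the Riemannian Laplacian. Next apply \eqref{var} along geodesics of $X$, identifying the fibres of $S$ by parallel transport. We get
\begin{align*}
|\nabla\dot v-\la\bar a,\nabla\alpha_v\ra|&\leq C(1+|\nabla v|),\\
\Delta\dot v&\leq\la\bar a,\tr\nabla^2\alpha_v\ra+C(1+|\nabla v|^2+|\Delta v|).
\end{align*}
After commuting derivatives, the first inequality gives $(\partial_t-\LL)|\nabla v|^2\leq C(1+|\nabla v|^2)$, so $|\nabla v|\leq C$. By the Weitzenb\"ock formula, the rough Laplacian $\tr\nabla^2(\ddb v)$ equals $\ddb\Delta v+\mathrm{Rm}*\ddb v$. The second inequality and \eqref{trace} then give $(\partial_t-\LL)\Delta v\leq C(\Delta v+C)$. Thus $|\ddb v|\leq C$.

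For fixed $\sigma$ the equation is now uniformly parabolic and concave, with Lipschitz dependence on $(x,t)$. The Evans-Krylov estimate in the form of \cite[Section 5]{Chu} (see also \cite{TWWY}) and Schauder theory extend $v$ smoothly to $[0,T]$. Since the bound for $\ddb v$ does not depend on $\sigma$, \eqref{soft} gives \eqref{approx} when $\sigma$ is small.
\end{proof}

\subsection{Two obstacle problems}
Let $\Gamma$ be an admissible family with support function $h$. Fix a smooth non-decreasing function $\tau$ equal to $0$ on $(-\infty,0]$ and to $1$ on $[1,\infty)$.

\begin{prop}\label{down}
Suppose that $\alpha\in\Gamma$ everywhere. Let $\vp\geq1$ be smooth and $0<\eta<1$. There is a smooth non-increasing path $v_t>0$, $0\leq t\leq T$, with $v_0=\vp$, such that
\begin{enumerate}
\item[(i)] $\alpha_{v_t}+6\eta\omega\in K(\Gamma,\alpha_\vp)$ for all $t$, and $\alpha_{v_T}+6\eta\omega\in\Gamma$;
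\item[(ii)] $\alpha_{v_t}$ is not in the interior of $\Gamma$ at points where $v_t\leq\vp-\eta$.
\end{enumerate}
\end{prop}

\begin{proof}
Let $g$ be the support function of $K(\Gamma,\alpha_\vp)$. Choose smooth functions with $h-\eta\leq\tilde h\leq h$ and $g-2\eta\leq\tilde g\leq g-\eta$, so that $\tilde g\leq\tilde h$. Let $\rho_0(x)=\min_{S_x}(\la a,\alpha_\vp\ra-\tilde g)\geq0$, and choose $\rho\in C^\infty(X)$ with $\rho_0+\eta\leq\rho\leq\rho_0+2\eta$. Put $\kappa=\eta/\max\vp$ and
\[
H=\Big(1-\frac tT\Big)\tilde g+\frac tT\tilde h+\rho\,\tau\Big(1+\frac{y-\vp}\eta\Big)+\kappa(y-\vp),
\]
where $T$ is so large that $0\leq H_t\leq\kappa\eta$. Apply Proposition \ref{flow} with $v_0=\vp$.

At $t=0$ we have $-2\eta\leq F\leq-\eta$, so $-2\eta\leq\dot v\leq0$. By \eqref{linear} and the maximum principle, these bounds on $\dot v$ persist. At a first point where $v=0$ we would have $\alpha_v\geq\alpha$ and $H\leq h-\kappa$, hence $\dot v\geq F\geq\kappa$, which is impossible. So $0<v\leq\vp$ and $-\eta\leq\kappa(v-\vp)\leq0$.

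By \eqref{approx}, $-3\eta\leq F\leq0$. Since $H\geq(1-\frac tT)g+\frac tTh-3\eta$, (i) follows from \eqref{support}. Where $v\leq\vp-\eta$ we have $H\leq h$, so $\min_{S_x}(\la a,\alpha_v\ra-h)\leq F\leq0$. This is (ii).
\end{proof}

\begin{prop}\label{up}
Let $v\leq\psi$ be smooth functions and $B$ a continuous form. Suppose that $\alpha_v\geq B$ and $\alpha_\psi\notin\Gamma$ at every point. For each $\eta>0$ there is a smooth function $w$ with $v\leq w\leq\psi+1$ such that
\begin{enumerate}
\item[(i)] $\alpha_w\notin\Gamma$ and $\alpha_w+7\eta\omega\in K(\Gamma,B)$ at every point;
\item[(ii)] $\alpha_w+7\eta\omega\in\Gamma$ at points where $w\geq v+1$.
\end{enumerate}
\end{prop}

\begin{proof}
Decreasing $\eta$ only strengthens the conclusion, so we may assume that $\min_{S_x}(\la a,\alpha_\psi\ra-h)\leq-6\eta$ on $X$. Let $g$ be the support function of $K(\Gamma,B)$. Choose smooth functions with $h-4\eta\leq\tilde h\leq h-3\eta$ and $g-5\eta\leq\tilde g\leq g-4\eta$. Put $\kappa=\eta/\max(\psi+1-v)$ and
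\[
H=\tilde g+\tau(y-v)(\tilde h-\tilde g)+\kappa(y-v).
\]
Let $w_t$ be given by Proposition \ref{flow} with $w_0=v+\frac12$.

At a first point where $w_t=v$ we would have $\alpha_{w_t}\geq B$ and $H=\tilde g$, so $\dot w\geq4\eta$. At a first point where $w_t=\psi+1$ we would have $\alpha_{w_t}\leq\alpha_\psi$ and $H\geq h-4\eta$, so $\dot w\leq-\eta$. Both are impossible. Hence $v<w_t<\psi+1$ and $0\leq\kappa(w_t-v)\leq\eta$.

Since $H_t=0$, \eqref{linear} gives $|\dot w|\leq Ce^{-\kappa t}$ with $C$ independent of $T$. Choose $T$ with $Ce^{-\kappa T}\leq\eta$ and let $w=w_T$. At time $T$ we have $-2\eta\leq F\leq\eta$ and $g-5\eta\leq H\leq h-2\eta$, while $H\geq h-4\eta$ where $w\geq v+1$. Now (i) and (ii) follow from \eqref{support}.
\end{proof}

\section{Technical lemmas}\label{sec:tech}

We return to the setting of Theorem \ref{main}.

\subsection{Logarithmic test functions}
Let $V$ be an irreducible subvariety of dimension $d$ and codimension $m=n-d$, with $0<d<n$. The next lemma is a variant of the slope computation in \cite{CLN}.

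\begin{lma}\label{log}
There are $\nu>0$ and smooth functions $\ell_L$, $L\geq1$, with $-L\leq\ell_L\leq0$, $\sup_X\ell_L\geq-C$ and $\omega_L:=\omega+\ddb\ell_L\geq0$, such that as $L\to\infty$ the currents $L^{-1}(-\ell_L)\omega_L^k$ converge weakly to $0$ if $k<m$, and to $\nu[V]$ if $k=m$.
\end{lma}

\begin{proof}
By \cite[Lemma 2.1]{DP} there is an $\omega$-plurisubharmonic function $\ell\leq0$, smooth off $V$, which is locally $c\log\sum_j|g_j|^2+O(1)$ for some $c>0$ and generators $g_j$ of the ideal of $V$. Put $\ell_L=\varrho(\ell+L)-L$; these functions decrease to $\ell$.

We use the following facts from \cite[Chapter III]{Dem}. For $k\leq m$ the closed positive current $T_k=(\omega+\ddb\ell)^k$ is well defined and is the weak limit of $\omega_L^k$. By the Skoda-El Mir and support theorems, $\mathbf 1_VT_k=0$ for $k<m$ and $\mathbf 1_VT_m=\nu[V]$. By the comparison theorem for Lelong numbers at a smooth point of $V$, $\nu>0$.

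On $U_L=\{\ell>1-L\}$ we have $\omega_L^k=T_k$. By dominated convergence, $\mathbf 1_{U_L}L^{-1}\ell_L\,\omega_L^k\to0$ and $\mathbf 1_{U_L}\omega_L^k\to\mathbf 1_{X\setminus V}T_k$. Hence $\mathbf 1_{X\setminus U_L}\omega_L^k\to\mathbf 1_VT_k$. Since $L-1\leq-\ell_L\leq L$ off $U_L$, the lemma follows.
\end{proof}

For a quantity $G$ depending on $\ve$ and $L$, we write
\[
G\sim z\qquad\text{if}\qquad\lim_{\ve\to0}\ \limsup_{L\to\infty}\Big|\frac G{\nu\ve^{m+1}L}-z\Big|=0.
\]
Let $v=\ve\ell_L$. For $k>m$ we have $E_k(v;\beta)=O(\ve^{k+1}L)$. So Lemma \ref{log} gives
\begin{equation}\label{slope}
E_m(v;\beta)\sim\int_V\beta,\qquad E_k(v;\beta)\sim0\quad(k\neq m).
\end{equation}
In particular, for a closed real $(1,1)$-form $\gamma$, uniformly in $s\in[0,1]$,
\begin{equation}\label{slope2}
\int_X(-v)\,\Pi^n_\theta(\gamma+s\ddb v)\sim\binom nms^m\int_V\Pi^d_\theta(\gamma).
\end{equation}

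\subsection{An inequality of Morse type}
For an irreducible subvariety $V\subseteq X$ of dimension $d\geq1$, put
\[
P_V(t)=\int_V\Pi^d_{\theta_0}(\alpha+t\omega).
\]
The set of $t$ for which $[\alpha+t\omega]$ contains a smooth form with $Q<\theta_0$ is an open half-line $(t_*,\infty)$. By Lemma \ref{basic}(i), every $P_V$ is positive on it. Since $P_X(0)=0$, we have $t_*\geq0$. Condition (3) of Theorem \ref{main} says that $P_V(0)>0$ for $V\neq X$.

For the rest of the paper we fix $\ve_0>0$ and $B$ with
\begin{equation}\label{B}
Q(\alpha-2\ve_0\omega)<\theta_0+\frac\pi2,\qquad B=\alpha-\ve_0\omega.
\end{equation}
The following is an analogue of Demailly's Morse inequality \cite{DemMorse}, which bounds the top self-intersection of a line bundle by its volume when the curvature has at most one negative eigenvalue.

\begin{prop}\label{morse}
Let $V\subseteq X$ be irreducible of positive dimension. If $t_*>0$ and $P_V(t_*)=0$, then $P_V(0)<0$.
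\end{prop}

\begin{proof}
Choose $C_1>0$ with $Q(B+C_1\omega)\leq\theta_0/2$. For every $\theta\in[\theta_0/2,\theta_0)$, the functions $\mu_j$ attached to $\theta$ satisfy $\mu_1(B)\geq-C_1$. They also satisfy $\mu_2(B)\geq\ve_0$, by \eqref{B} and $\theta+\pi\geq\theta_0+\frac\pi2$. Let $c_1$ be given by Lemma \ref{hull}(ii), and put $s=\min(t_*,c_1/4)>0$. The polynomial $P_V$ vanishes at $t_*$ and is positive afterwards, so there is $R\geq C_1+c_1$ with $P_V(R+1)>P_V(R)$.

Let $t>t_*$. Choose $\phi\geq0$ such that $\gamma=\alpha_\phi+t\omega$ has $Q(\gamma)<\theta_0$, and take any $\theta\in[\theta_0/2,\theta_0)$ with $\theta>\max Q(\gamma)$. If $V=X$, put $v=0$. Otherwise put $v=\ve\ell_L$, where $\ve\leq\ve_0$ and $Q(\gamma-\ve\omega)<\theta$. With $p=p_\theta$, set
\[
f=p(\gamma+\ddb v)>0,\qquad\Gamma=\Gamma_f-s\omega,\qquad\psi=v+\phi.
\]
Then $\alpha_v\geq B$. By \eqref{growth}, $\alpha_\psi+s\omega=\gamma+\ddb v-(t-s)\omega$ is nowhere in $\Gamma_f$. Proposition \ref{up}, with $7\eta=c_1/4$, gives $w$ such that
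\[
0\leq w-v\leq\phi+1,\qquad\alpha_w+s\omega\notin\Gamma_f,\qquad\alpha_w+\frac{c_1}2\omega\in K(\Gamma_0,B).
\]
In particular $\ddb w$ is bounded below independently of $L$, and the numbers $\mu_j=\mu_j(\alpha_w)$ satisfy $\mu_1\geq-R$ and $\mu_2\geq c_1/2$.

Let $D=\sin\theta\prod_{j\geq2}\mu_j>0$, so that $p(\alpha_w)=\mu_1D$. We claim that $(\mu_1+s)D\leq f$. This is clear where $\mu_1+s<0$. Elsewhere $\alpha_w+s\omega\in\Gamma_0\setminus\Gamma_f$, so $(\mu_1+s)D\leq p(\alpha_w+s\omega)<f$. On the other hand, by \eqref{factor},
\begin{align*}
p(\alpha_w+(R+1)\omega)-p(\alpha_w+R\omega)&\leq n\sin\theta\prod_{j\geq2}(\mu_j+R+1)\\
&\leq n\Big(1+\frac{2R+2}{c_1}\Big)^{n-1}D.
\end{align*}
Hence there is $c_2>0$, depending only on $n,s,R,c_1$, such that everywhere on $X$
\[
p(\alpha_w)+c_2\big(p(\alpha_w+(R+1)\omega)-p(\alpha_w+R\omega)\big)\leq p(\gamma+\ddb v).
\]

If $V=X$, integrate this against $\omega^n$. Otherwise integrate it against $(-v)\omega^n$. In that case Lemma \ref{energy}(ii) lets us replace $w$ by $v$ with an error bounded independently of $L$, and we apply \eqref{slope2}. In both cases
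\[
\int_V\Big(\Pi^d_\theta(\alpha)+c_2\,\Pi^d_\theta(\alpha+(R+1)\omega)-c_2\,\Pi^d_\theta(\alpha+R\omega)\Big)\leq\int_V\Pi^d_\theta(\alpha+t\omega).
\]
Letting $\theta\to\theta_0$ and then $t\to t_*$, we obtain $P_V(0)\leq-c_2(P_V(R+1)-P_V(R))<0$.
\end{proof}

\subsection{A destabilizing subvariety}
We use the following numerical criterion.

\begin{thm}[\cite{CLT,FLZZ}]\label{NM}
Let $\theta\in(0,\pi]$ and let $\gamma$ be a closed real $(1,1)$-form. Suppose that $\int_V\Pi^q_\theta(\gamma)\wedge\omega^{d-q}>0$ for every irreducible $V\subseteq X$ of dimension $d$ and all $1\leq q\leq\min(d,n-1)$.
\begin{enumerate}
\item[(a)] If $\int_X\Pi^n_\theta(\gamma)>0$, then $[\gamma]$ contains a smooth form with $Q<\theta$.
\item[(b)] If $\int_X(\gamma+\ii\omega)^n\in e^{\ii\theta}\R_{>0}$, then $[\gamma]$ contains a smooth form with $Q=\theta$.
\end{enumerate}
\end{thm}

Part (b) is \cite[Corollary 1.4]{CLT} for $\theta<\pi$. For $\theta=\pi$ it is \cite[Theorem 1.3]{FLZZ}, which uses \cite{FYZ}. Part (a) is \cite[Theorem 1.2]{FLZZ} for the monic multiple of $y\mapsto p_\theta(yI)-f_0$, where $f_0=\int_X\Pi^n_\theta(\gamma)/\int_X\omega^n>0$. This polynomial is strictly right-Noetherian, as required there, because $p_\theta(yI)$ has only simple real roots. That theorem yields $\gamma'\in[\gamma]$ with $p_\theta(\gamma'+y\omega)>f_0/2$ for all $y\geq0$, which forces $Q(\gamma')<\theta$.

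\begin{lma}\label{null}
If \eqref{dHYM} has no solution, then there is an irreducible subvariety $V$ with $0<\dim V<n$ and $P_V(t_*)=0$. For this $V$, either $P_V(0)<0$, or $t_*=0$ and $P_V(0)=0$.
\end{lma}

\begin{proof}
Suppose that $P_V(t_*)>0$ for all $V\neq X$. We check the hypothesis of Theorem \ref{NM} for $\gamma=\alpha+t_*\omega$ and $\theta=\theta_0$. For $q=d$ it is our assumption. For $q<d$ it follows by applying Lemma \ref{basic}(ii) in the classes $[\alpha+t\omega]$ and letting $t$ decrease to $t_*$. By (a) and the definition of $t_*$, we must have $P_X(t_*)=0$. Since $P_X(0)=0$, Proposition \ref{morse} gives $t_*=0$. Then (b) gives a solution, a contradiction. The last assertion is again Proposition \ref{morse}.
\end{proof}

\section{Proof of $(1)\Rightarrow(2)$--$(6)$ in Theorem \ref{main}}\label{sec:forward}

We first show that solutions of twisted equations minimize their functionals.

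\begin{prop}\label{minimum}
Let $\omega$ be any K\"ahler form, $\alpha$ any closed real $(1,1)$-form, and $\theta\in(0,\pi)$. Suppose that $Q(\alpha)<\theta+\frac\pi2$ and that $f=p_\theta(\alpha)$ satisfies $|f|<1$. If $Q(\alpha_\vp)\leq\theta+\pi-\arcsin|f|$, then
\[
\E(\vp):=\int_0^1\!\!\int_X\vp\,\big(f-p_\theta(\alpha_{s\vp})\big)\,\omega^n\,ds\geq0.
\]
\end{prop}

\begin{proof}
Write $p=p_\theta$. Along any path, $\frac d{dt}\E(v)=\int_X(-\dot v)(p(\alpha_v)-f)\omega^n$. In particular $\E$ is invariant under adding constants, and we may assume $\vp\geq1$. Let $v_t$ be the path of Proposition \ref{down} for $\Gamma=\Gamma_f$. The constants below may depend on $\vp$ but not on $\eta$. Since $K(\Gamma,\alpha_\vp)$ is bounded below, there is $C_0$ with $\chi_v=C_0\omega+\ddb v\geq\omega$ along the path. For any $v$ with $\chi_v\geq\omega$ and $0\leq y\leq6$,
\begin{equation}\label{size}
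\big(1+|p(\alpha_v+y\omega)|+|\partial_yp(\alpha_v+y\omega)|\big)\omega^n\leq C\chi_v^n.
\end{equation}

By Lemmas \ref{roots}(iii) and \ref{hull}(i), $\mu_2^f(\alpha_v)\geq-6\eta$ along the path. Where $v\leq\vp-\eta$ we also have $\mu_1^f(\alpha_v)\leq0$. At such a point, $y=\max(0,-\mu_2^f)\in[0,6\eta]$ satisfies $\mu_1^f+y\leq0\leq\mu_2^f+y$, so $p(\alpha_v+y\omega)\leq f$ by \eqref{factor}. Since $\dot v\leq0$, \eqref{size} gives
\[
\frac d{dt}\E(v)\leq C\eta\int_X|\dot v|\,\chi_v^n+C\int_{\{v>\vp-\eta\}}|\dot v|\,\chi_v^n.
\]
As $0<v\leq\vp$, the time integral of the first term is at most $C\eta$ by Lemma \ref{energy}(i). For the second term, consider
\[
\tilde v=\vp-2\eta+\eta\,\varrho\Big(\frac{v-\vp+2\eta}\eta\Big).
\]
This path is non-increasing, satisfies $\chi_{\tilde v}\geq0$ and $\vp-2\eta\leq\tilde v\leq\vp$, and equals $v$ on $\{v>\vp-\eta\}$. Lemma \ref{energy}(i) for $\tilde v$ bounds the time integral of the second term by $C\eta$. Thus $\E(v_T)\leq\E(\vp)+C\eta$.

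Finally, join $v_T$ to the constant $\max\vp$ by a segment, which is a non-decreasing path. Along it $\alpha_v+6\eta\omega\in\Gamma_f$ by convexity, so $(p(\alpha_v)-f)\omega^n\geq-C\eta\chi_v^n$ by \eqref{size}. Hence
\[
0=\E(\max\vp)\leq\E(v_T)+C\eta\leq\E(\vp)+C\eta,
\]
and we let $\eta\to0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{estimate}]
For (i), apply Proposition \ref{minimum} to $\alpha_u$ and $\vp-u$ with $\theta<\theta_0$ close to $\theta_0$, and let $\theta\to\theta_0$.

For (ii), put $\psi=\vp-u$ and $M=\J(\vp)-\J(u)$. For a closed complex $(1,1)$-form $\Xi$ define
\[
\Phi_\theta(\Xi)=-\sum_{k=1}^n\frac1{k+1}\binom nkE_k\big(\psi;\im(e^{-\ii\theta}\Xi^{n-k})\big).
\]
By \eqref{primitive}, if $\Xi=\alpha'+\ii\omega'$ with $\omega'$ K\"ahler, then $\Phi_\theta(\Xi)$ is the quantity $\E(\psi)$ of Proposition \ref{minimum} for the data $(\omega',\alpha',\theta)$. Also $\Phi_{\theta_0}(\Omega_u)=M$.

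Let $\Xi=\Omega_u+\xi$ with $\xi$ closed and $|\xi|\leq\delta_0$, and let $\theta\in(0,\pi)$ with $|\theta-\theta_0|\leq\delta_0$. Here $\delta_0>0$ depends only on $n$ and $\sup|\alpha_u|$; it is chosen so that $(2n+1)\delta_0\leq\frac\pi3$ and the function $f$ of the data $(\omega',\alpha',\theta)$ satisfies $|f|\leq\frac12$. By Lemma \ref{basic}(iii), the phases of $\alpha'$ and $\alpha'+\ddb\psi$ with respect to $\omega'$ are at most $\theta+\frac\pi3$ and $\theta+\frac{5\pi}6$ respectively. So Proposition \ref{minimum} applies. Letting $\theta\to\theta_0$, we get
\[
\Phi_{\theta_0}(\Omega_u+\xi)\geq0\qquad\text{for all closed $\xi$ with }|\xi|\leq\delta_0.
\]

For such $\xi$, the function $\zeta\mapsto\Phi_{\theta_0}(\Omega_u+\zeta\xi)$ is the imaginary part of a polynomial in $\zeta\in\mathbb C$. It is therefore a non-negative harmonic function on the unit disc, with value $M$ at the origin. By Harnack's inequality it is at most $3M$ for $|\zeta|\leq\frac12$. On the real axis it is a polynomial of degree less than $n$, so its coefficients are bounded by $C(n)M$. It follows that $|\Phi_{\theta_0}(\Xi)|\leq CM$ for every closed $\Xi$, where $C$ depends only on $n$, $\delta_0$ and $\sup|\Xi-\Omega_u|$.

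Take $\Xi=e^{\ii y}\beta$, where $\beta$ is a closed real $(1,1)$-form and $y\in\R$. Then
\[
\Big|\sum_{k=1}^n\frac1{k+1}\binom nk\sin\big((n-k)y-\theta_0\big)E_k(\psi;\beta^{n-k})\Big|\leq CM.
\]
Taking Fourier coefficients in $y$ gives $|E_k(\psi;\beta^{n-k})|\leq CM$ for $k<n$, and for $k=n$ if $\sin\theta_0\neq0$. Polarization in $\beta$ completes the proof.
\end{proof}

\begin{proof}[Proof of $(1)\Rightarrow(2)$--$(6)$]
Let $u$ be a solution. Condition (3) is Lemma \ref{basic}(i) for $\alpha_u$, as observed in \cite{CJY}. Let $k$ be as in Theorem \ref{estimate}(ii), and let $\beta$ be a linear combination of products of closed real $(1,1)$-forms. For $\vp=u+\psi\in\HH$, integration by parts gives
\[
E_k(\vp;\beta)=E_k(u;\beta)+\sum_{j=0}^k\binom{k+1}{j+1}E_j\big(\psi;(\ddb u)^{k-j}\wedge\beta\big).
\]
The term $j=0$ is the integral of $\psi$ against a fixed exact form. By the Poincar\'e inequality it is bounded by $CE_1(\psi;\omega^{n-1})^{1/2}$. Theorem \ref{estimate} now gives
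\begin{equation}\label{all}
|E_k(\vp;\beta)|\leq C\big(\J(\vp)-\J(u)+1\big).
\end{equation}
This proves (2). It also proves (4), because $\I(\vp)=\sum_{k=1}^{n-1}\binom nkE_k(\vp;\im\Omega^{n-k})$.

Suppose $\theta_0\leq\frac\pi2$ and $\sup_X\vp=0$. Then $\HH$ is convex, and the segment from $0$ to $\vp$ shows that $d_1(0,\vp)\leq-\CC(\vp)$. Expand $\CC(\vp)$ by \eqref{primitive}. The terms with $k\geq1$ are bounded by \eqref{all}. Since $Q(\alpha_\vp)<\pi$, any two eigenvalues of $\alpha_\vp$ have positive sum, so $\Delta\vp\geq-C$. Green's formula then bounds $\int_X|\vp|\omega^n$, and with it the term $k=0$. This proves (5), which implies (6).
\end{proof}

\section{Proof of $(2)$--$(6)\Rightarrow(1)$ in Theorem \ref{main}}\label{sec:converse}

The functions $\ve\ell_L$ may violate the lower bound $Q>\theta_0-\frac\pi2$. The next lemma corrects them without changing their energy asymptotics.

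\begin{lma}\label{correct}
Let $V$ be irreducible with $0<\dim V<n$ and $P_V(t_*)=0$. There is $\theta\in(0,\theta_0)$ with the following property. For $v=\ve\ell_L$, $\ve\leq\ve_0$, there are $w=w_{\ve,L}\in\HH$ with $v\leq w\leq1$ and $Q(\alpha_w)>\theta$, such that
\[
E_k(w;\beta)-E_k(v;\beta)\sim0
\]
for all $0\leq k\leq n$ and all closed $\beta$.
\end{lma}

\begin{proof}
\emph{Step 1: construction of $w$.} If $\theta_0>\frac\pi2$, put $\theta=\theta_0-\frac\pi2$. Otherwise fix a positive $\theta<\min\{\theta_0,\min_XQ(\alpha)\}$. In both cases $\alpha$ is nowhere in $\Gamma_0=\{Q\leq\theta\}$. Apply Proposition \ref{up} with $\Gamma=\Gamma_0$, $\psi=0$, the form $B$ of \eqref{B}, and a small $\eta$ independent of $\ve$ and $L$. We obtain $w$ with $v\leq w\leq1$, $Q(\alpha_w)>\theta$ and $\alpha_w+7\eta\omega\in K(\Gamma_0,B)$. In particular $\ddb w\geq-C\omega$ uniformly.

If $\theta_0>\frac\pi2$, then $\mu_2(B)\geq\ve_0$ by \eqref{B}. Lemma \ref{hull}(ii) gives $\mu_2(\alpha_w)\geq c_1-7\eta>0$, that is, $Q(\alpha_w)<\theta+\pi=\theta_0+\frac\pi2$. If $\theta_0\leq\frac\pi2$, then $K(\Gamma_0,B)$ lies in the convex set $\{Q\leq\max Q(B)\}$, so $Q(\alpha_w)\leq\max Q(B)+7n\eta<\theta_0+\frac\pi2$. Thus $w\in\HH$. Taking also $8n\eta\leq\theta_0-\theta$, we get from Proposition \ref{up}(ii)
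\begin{equation}\label{inside}
Q(\alpha_w-\eta\omega)\leq\theta_0\qquad\text{on }\{w\geq v+1\}.
\end{equation}

\emph{Step 2: the main estimate.} We claim that
\begin{equation}\label{small}
\ve^m\int_X(w-v)\,\omega_L^m\wedge\omega^d\sim0.
\end{equation}
Let $t>t_*$ and write $\gamma_y=\alpha_y+t\omega$ for $y\in C^\infty(X)$. Choose $\phi\geq2$ with $Q(\gamma_\phi)<\theta_0$, and let $\ve$ be so small that $Q(\gamma_\phi-\ve\omega)<\theta_0$. Put
\[
\hat v=v+\phi,\qquad\hat w=\hat v+\varrho(w-\hat v).
\]
Since $\hat v\leq\phi$ and $w\leq\phi-1$, we have $\hat v\leq\hat w\leq\phi$. Clearly $Q(\gamma_{\hat v})\leq\theta_0$. Where $\varrho'(w-\hat v)>0$ we have $w\geq v+1$. So \eqref{inside} and the convexity of $\{Q\leq\theta_0\}$ give $Q(\gamma_{\hat w})\leq\theta_0$ everywhere.

Let $\mathcal F$ be a primitive of $\dot y\mapsto\int_X\dot y\,\Pi^n_{\theta_0}(\gamma_y)$. The form $\Pi^n_{\theta_0}(\gamma_y)$ is non-negative along the segments from $\hat v$ to $\hat w$ and from $\hat w$ to $\phi$. On the open set $U=\{w>\hat v+1\}$ we have $\hat w=w$. Therefore
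\begin{equation}\label{F}
\mathcal F(\phi)-\mathcal F(\hat v)\geq\mathcal F(\hat w)-\mathcal F(\hat v)\geq\int_0^1\!\!\int_U(w-\hat v)\,\Pi^n_{\theta_0}\big((1-s)\gamma_{\hat v}+s\gamma_w\big)\,ds.
\end{equation}
On $U$ write $(1-s)\gamma_{\hat v}+s\gamma_w=G+N$, where
\[
G=(1-s)(\gamma_\phi-\ve\omega)+s(\gamma_w-\eta\omega),\qquad N=(1-s)\ve\omega_L+s\eta\omega\geq0.
\]
By \eqref{inside} and convexity, $Q(G)\leq\theta_0$. So every term of
\[
\Pi^n_{\theta_0}(G+N)=\sum_{q=0}^n\binom nq\Pi^q_{\theta_0}(G)\wedge N^{n-q}
\]
is non-negative. If $\theta_0<\pi$, keep the term $q=0$, which is $\sin\theta_0\,N^n$. If $\theta_0=\pi$, keep the term $q=1$, which is $n\,\omega\wedge N^{n-1}$. Since $m\leq n-1$, the integral of this term over $s$ is at least $c\,\ve^m\omega_L^m\wedge\omega^d$, where $c>0$ depends only on $n,\theta_0,\eta$. Also $w-v\leq\mathbf 1_U(w-\hat v)+\max\phi+1$. Thus \eqref{F} and \eqref{slope2} give
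\[
0\leq c\,\ve^m\int_X(w-v)\,\omega_L^m\wedge\omega^d\leq\mathcal F(\phi)-\mathcal F(\phi+v)+C(\phi)\sim\frac1{m+1}\binom nmP_V(t).
\]
Neither $w$ nor $c$ depends on $t$. Letting $t\to t_*$ proves \eqref{small}.

\emph{Step 3: conclusion.} For $k\neq m$ we also have $\ve^k\int_X(w-v)\omega_L^k\wedge\omega^{n-k}\sim0$. Indeed $0\leq w-v\leq1-v$, so this follows from Lemma \ref{log} if $k<m$, and from $1-v\leq1+\ve L$ if $k>m$. Fix $C_0$ with $\chi_v,\chi_w\geq\omega$. Since $\chi_v\leq C_0\omega+\ve\omega_L$, we get $\int_X(w-v)\chi_v^n\sim0$. Lemma \ref{energy}(ii) finishes the proof.
\end{proof}

\begin{proof}[Proof of $(2)$--$(6)\Rightarrow(1)$]
Suppose that \eqref{dHYM} has no solution, and let $V$ be given by Lemma \ref{null}. Then $P_V(0)\leq0$, so (3) fails. Let $w\in\HH$ be given by Lemma \ref{correct}. By \eqref{primitive} and \eqref{slope},
\begin{align*}
\J(w)&\sim\frac1{m+1}\binom nmP_V(0)\leq0, & \N(w)&\sim\int_V\omega^d>0,\\
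-\CC(w)&\sim\frac1{m+1}\binom nm\int_V\re\big(e^{-\ii\theta_0}\Omega^d\big), & \I(w)&\sim\binom nm\int_V\im\Omega^d.
\end{align*}
Given $\delta>0$, we can therefore fix $\ve$ so small that $\J(w)-\delta\N(w)\to-\infty$ as $L\to\infty$. So (2) fails.

Let $\theta_0<\pi$. If $P_V(0)<0$, then $\J$ is unbounded below on $\HH$. Otherwise $t_*=0$, and Lemma \ref{basic}(ii), applied in $[\alpha+t\omega]$ with $t\to0$, gives $\int_V\im\Omega^d>0$. In either case (4) fails.

Let $\theta_0\leq\frac\pi2$. Then $\re(e^{-\ii\theta_0}\Omega^d)=\Pi^d_{\theta_0+\pi/2}(\alpha)$ is strictly positive by Lemma \ref{basic}(i). Since $\sup_Xw$ is bounded, $d_1(0,w-\sup_Xw)\geq-\CC(w)-C$. Moreover $\J$ is invariant under adding constants, and $Q(\alpha_w)>\theta$ with $\theta\in(0,\theta_0)$ fixed. So (6) fails, and hence (5) fails.
\end{proof}

\begin{rem}\label{example}
For every $n\geq2$ and $\theta_0\in(\frac\pi2,\pi]$, (1) does not imply (6). Let $X$ be a product of elliptic curves with flat forms $\omega_j$, and let $\omega=\sum\omega_j$ and $\alpha=\sum(\cot\vartheta_j)\omega_j$, where $\vartheta_j>0$, $\sum\vartheta_j=\theta_0$ and $\vartheta_n>\frac\pi2$. Then $0$ solves \eqref{dHYM}. Construct $\ell_L$ as in Lemma \ref{log} from a point of the last curve, and put $\vp=-\ve(\ell_L+L)$. Then $\sup_X\vp=0$ and
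\[
\theta_0-\ve\leq Q(\alpha_\vp)<\theta_0-\vartheta_n+\pi<\theta_0+\frac\pi2.
\]
By \eqref{primitive}, $\J(\vp)=O(\ve^2L)$, while $d_1(0,\vp)\geq|\CC(\vp)|\geq\ve L\,|\int_X\Omega^n|-C\ve^2L-C$. This example depends on the normalization $\sup_X\vp=0$. We do not know whether, for $\theta_0>\frac\pi2$, solvability implies that $\J$ controls the $d_1$-distance modulo constants.
\end{rem}

\end{document}
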